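# Loop-Algebra and Virasoro Symmetries of Perturbed Hierarchies of KP Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the loop-algebra and Virasoro additional symmetries of the constrained KP hierarchies $cKP_{R,M}$ survive every perturbation that keeps finitely many isospectral flows commuting. Nine flows suffice for all $R$ and $M$, and five for $R=1$. No Lax pair, Hamiltonian structure or tau-function is assumed for the perturbed equations. To whatever order their flows commute, they are solved by a near-identity transformation built from quadratures of the unperturbed hierarchy. The proof reduces the cohomology of the flows to that of a current algebra.

## 1. Introduction

The constrained KP hierarchies $cKP_{R,M}$ contain the KdV, Boussinesq, Yajima–Oikawa and scalar and vector nonlinear Schrödinger equations. For $R\ge1$, $M\ge0$, $R+M\ge2$ they are given by
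$$
\mathcal L=D^R+\sum_{i=0}^{R-2}v_iD^i+\sum_{j=1}^M\Phi_jD^{-1}\Psi_j,\qquad P_k=(\mathcal L^{k/R})_+,
$$
$$
\partial_k\mathcal L=[P_k,\mathcal L],\qquad \partial_k\Phi_j=P_k(\Phi_j),\qquad \partial_k\Psi_j=-P_k^*(\Psi_j). \tag{1}
$$
Aratyn, Gomes, Nissimov and Pacheva [1] found that these hierarchies have the symmetry algebra $(\widehat U(1)\oplus\widehat{SL}(M))_+\oplus(\widehat{SL}(M+R))_-$, as well as a full Virasoro algebra. Such symmetries have since been studied in the dressing formalism [2], for Drinfeld–Sokolov hierarchies [3], for Lie algebra splittings [4], and in detail for KdV [5]. All these constructions start from an exact Lax structure.

In applications a soliton equation is only the leading term of an expansion. Kodama's normal form theory [6,7] removes corrections by nonlocal near-identity transformations. By computation in the first few orders, it relates the obstacles to the loss of higher symmetries. It has also been argued that integrable deformations are generated by operators of $T\bar T$ type and by changes of space and time [8,9]. For a single field, tau-symmetric Hamiltonian deformations are the subject of the Hodge universality conjecture [10,11], recently proved at nonzero dispersion [12].

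In the present paper we extend the result of [1] from $cKP_{R,M}$ to all its integrable perturbations. Let $q=(v_i,\Phi_j,\Psi_j)$, let $\mathcal A$ be the ring of complex differential polynomials in $q$, and write (1) as $\partial_kq=K_k(q)$, with $\partial_1=\partial_x$. Let $I_N=\{1,\dots,N\}$, omitting the multiples of $R$ if $M=0$. We consider
$$
\partial_kq=K_k^\epsilon(q)=K_k+\epsilon K_{k,1}+\epsilon^2K_{k,2}+\cdots,\qquad k\in I_N, \tag{2}
$$
where $K_1^\epsilon=q_x$ and, for $k>1$, the components of $K_{k,m}$ are arbitrary elements of $\mathcal A$. Let $\mathcal B\supset\mathcal A$ be the ring generated by the dressing coefficients of (1), the times and $\ln\tau$. It is defined precisely in Sections 2 and 3.

**Theorem.** *Let $N\ge5$ if $R=1$, and $N\ge9$ if $R\ge2$. Suppose that the flows (2) commute modulo $\epsilon^n$, where $n\le\infty$. Then the following hold modulo $\epsilon^n$.*

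*(a) The system (2) has a solution $Q=q+\epsilon Q_1+\epsilon^2Q_2+\cdots$, where $q$ is the general solution of (1) and the $Q_m$ have components in $\mathcal B$. Conversely, such a solution exists only if the flows commute.*

*(b) For every finite set $S\subset\mathbb C$, the system (2) has the algebra of nonlocal symmetries*
$$
\mathbb C\big[\lambda,(\lambda-c)^{-1}:c\in S\big]\,\partial_\lambda\ \ltimes\ \Big(\hat{\mathfrak z}\oplus\bigoplus_{c\in S}sl(R+M)((\lambda-c))\Big), \tag{3}
$$
*centrally extended as in (12). Here $\hat{\mathfrak z}$ is the traceless part of $\mathbb C((\lambda^{-1/R}))\oplus gl(M)((\lambda^{-1}))$. For $S=\{0\}$ this includes flows which reduce at $\epsilon=0$ to the loop flows of [1] and obey the same commutation relations, and a full centerless Virasoro algebra.*

Sections 2 and 3 put standard dressing constructions into the algebraic form we need. The new material is in Sections 4–6. The idea of treating soliton flows through homogeneous spaces of loop groups and Lie algebra cohomology is due to Feigin and Frenkel [13]. The cohomology of the KdV flows has recently been studied in [14], in connection with Lagrangian multiforms.

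## 2. Dressing Formalism for Constrained KP Hierarchies

We use the matrix form of (1) (cf. [15,16]). Put $r=R+M$, $\mathfrak g=sl(r)$ and $\mathfrak L=\mathfrak g[\lambda,\lambda^{-1}]$. A prime denotes $\partial/\partial\lambda$, and $\mathrm{res}$ is the coefficient of $\lambda^{-1}$. On matrices, $(\cdot)_+$ and $(\cdot)_-$ select the nonnegative and negative powers of $\lambda$. Let
$$
\Lambda=\sum_{i<R}E_{i,i+1}+\lambda E_{R1},
$$
and let $\Lambda_k$ be the traceless part of $\Lambda^k$. Negative powers are taken in the upper $R\times R$ block.

Grade $\mathfrak L$ by $\deg\lambda^mE_{ab}=mR+d_b-d_a$, where $d_a=a-1$ for $a\le R$ and $d_a=0$ otherwise. Then $\deg\Lambda_k=k$, and $\lambda^{-1}\mathfrak g[\lambda^{-1}]$ is negatively graded.

Let $z^R=\lambda$, let $z_1=z,z_2,\dots,z_R$ be the conjugates of $z$, and put $z_a=0$ for $a>R$. Let $V$ have the columns $(1,z_a,\dots,z_a^{R-1},0,\dots,0)^T$ for $a\le R$, and $e_a$ for $a>R$. Then $V^{-1}\Lambda V=Z=\mathrm{diag}(z_a)$, and
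$$
[\Lambda_k,VE_{ab}V^{-1}]=(z_a^k-z_b^k)\,VE_{ab}V^{-1}. \tag{4}
$$
Hence $\mathfrak L=\mathfrak z\oplus\mathfrak m$, where $\mathfrak z$ is the centralizer of $\Lambda$ and $\mathrm{ad}\,\Lambda$ is invertible on $\mathfrak m$. We write $\mathfrak z_-$ for the negative-degree part of $\mathfrak z$. A hat denotes completion in $\lambda^{-1}$.

Let $\mathcal B_0$ be the ring of polynomial functions on the group $G_-$ of series $U=1+U_1\lambda^{-1}+\cdots$ with $\det U=1$. It is nonnegatively graded, and $\mathfrak L$ acts on it by the derivations $\rho(a)U=(UaU^{-1})_-U$. The isospectral flows are $\partial_k=-\rho(\Lambda_k)$:
$$
\partial_kU=b_kU-U\Lambda_k,\qquad b_k=(U\Lambda_kU^{-1})_+ . \tag{5}
$$
We write $\nabla_k=\partial_k-b_k$, with $b_k$ acting in the relevant representation.

**Recovering the scalar hierarchy.** The system $\partial_k\mathbf y=(U\Lambda^kU^{-1})_+\mathbf y$ is solved by $UVe_1\exp\sum t_kz^k$, whose first component we call $\psi$. It is also solved by the last $M$ columns of $U$. For $k=1$ its matrix is $\Lambda+[U_1,E_{R1}]$. Put $y=y_1$ and $w_j=y_{R+j}$. Elimination of $y_2,\dots,y_R$ gives
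$$
\mathcal L_+y+\sum_j\Phi_jw_j=\lambda y,\qquad \partial_xw_j=\Psi_jy, \tag{6}
$$
with $\Phi_j=(U_1)_{1,R+j}$ and $\Psi_j=(U_1)_{R+j,R}$. This defines $q$ in $\mathcal B_0$.

By (6), each of $\partial_ky$ and $\partial_kw_j$ can be written as $P(y)+\sum_lp_l(\lambda)w_l$, where $P$ is a differential operator and the $p_l$ are polynomials. On the last $M$ columns of $U$ we have $y=O(\lambda^{-1})$ and $w_j=\delta_{jl}+O(\lambda^{-1})$, which forces $p_l=0$.

Thus $\mathcal L\psi=\lambda\psi$ and $\partial_k\psi=P\psi$, so $P=P_k$ and the Lax equation holds. The $\lambda^{-1}$ term of $y$ in the last columns gives $\partial_k\Phi_j=P_k(\Phi_j)$. Differentiating $\partial_xw_j=\Psi_j\psi$ shows that $\partial_k\Psi_j+\Psi_jP_k$ has the left factor $D$. This is the last equation in (1).

**The fibres of $U\mapsto q$.** Over any commutative $\mathbb C$-algebra, a point $U$ starts a unique formal trajectory $U(x)$ of $\partial_1$. The jets of $q$ at $U$ are the Taylor coefficients of the corresponding $q(x)$.

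Conversely, let a series $q(x)$ be given. Successive integrations produce one solution of (6) with $y=(1+O(z^{-1}))e^{xz}$ and $w_j=O(z^{-1})e^{xz}$. They also produce $M$ solutions normalized like the last columns of $U$. These are unique up to a constant factor $1+O(z^{-1})$ and a constant matrix $1+O(\lambda^{-1})$, respectively.

Write these solutions as vectors $(y,\partial_xy,\dots,\partial_x^{R-1}y,w)$, and expand the first one in $1,z,\dots,z^{R-1}$ over series in $\lambda^{-1}$. Together they form a matrix $\nu(x)U(x)$, where $\nu$ is independent of $\lambda$ and unipotent lower triangular in the upper block. Its determinant is constant, and we normalize it to 1. Since $\partial_xU\,U^{-1}+U\Lambda U^{-1}$ is polynomial in $\lambda$, $U(x)$ is a trajectory with fields $q(x)$. Every such trajectory arises in this way.

So the map from $G_-$ to jets is onto, and its fibres are the orbits of $Z_-=\exp\hat{\mathfrak z}_-$. The action of $Z_-$ is free, because $\mathfrak z_-\cap\mathfrak g[\lambda]=0$. Therefore $\mathcal B_0\cong\mathcal A\otimes\mathbb C[Z_-]$. As $Z_-$ is pro-unipotent and commutes with the flows, the coordinates on it are successive quadratures over $\mathcal A$.

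## 3. Loop-Algebra and Virasoro Flows. The Tau-Function

Following [17], put $\omega_k=\mathrm{res}\,\mathrm{tr}(U^{-1}U'\Lambda_k)$. If $\delta U=XU$ with $X=O(\lambda^{-1})$, then
$$
\delta\omega_k=\mathrm{res}\,\mathrm{tr}(X'b_k). \tag{7}
$$
With $C_k=U\Lambda_kU^{-1}$ this gives $\partial_k\omega_j-\partial_j\omega_k=\mathrm{res}\,\mathrm{tr}(C_j'C_k)=0$. So $\omega=\sum_{k\in I_N}\omega_kdt_k$ is closed, and we define
$$
\mathcal B=\mathcal B_0[t_k\ (k\in I_N),\ \ell],\qquad \partial_jt_k=\delta_{jk},\qquad \partial_k\ell=\omega_k .
$$
Here $\ell$ is the logarithm of the tau-function.

For $c\in S$, adjoin freely the Taylor coefficients of a series $F_c$ in $\lambda-c$ with $\det F_c=1$ and $\partial_kF_c=b_kF_c$. Call the resulting ring $\mathcal O$. Put also $F_\infty=UV\exp\sum t_kZ^k$.

An element of (3) consists of $f\partial_\lambda$ and constant Laurent series $a_p$, $p\in S\cup\{\infty\}$. We write $a_\infty$ in the frame $V$, where it is block diagonal, and $\partial_\lambda$ acts on it entrywise. Let $A_p$ be the traceless part of $F_p'F_p^{-1}$, and put
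$$
\tilde a_p=F_pa_pF_p^{-1},\qquad G_p=\tilde a_p-fA_p .
$$
At $p=\infty$ the exponentials and fractional powers cancel in these expressions. We have $\nabla_kG_p=-fb_k'$.

There is a unique rational matrix $Y$, with poles in $S\cup\{\infty\}$, such that $X_p=Y+G_p$ is regular at $p=c$ and is $O(\lambda^{-1})$ at $p=\infty$. Define a derivation of $\mathcal O$ by
$$
\delta F_c=X_cF_c,\qquad \delta U=X_\infty U,\qquad \delta t_k=0, \tag{8}
$$
$$
\delta\ell=h=\sum_p\mathrm{Res}_p\,\mathrm{tr}\big(A_p\tilde a_p-\tfrac12fA_p^2\big)\,d\lambda. \tag{9}
$$

The matrix $\nabla_kX_p=\nabla_kY-fb_k'$ is independent of $p$ and has no finite poles. It therefore equals $(\nabla_kX_\infty)_+=\delta b_k$. Moreover, the residue theorem and (7) give
$$
\partial_kh=\sum_p\mathrm{Res}_p\mathrm{tr}(b_k'G_p)=\sum_p\mathrm{Res}_p\mathrm{tr}(b_k'X_p)=\delta\omega_k .
$$
Hence $\delta$ commutes with all $\partial_k$.

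To compute commutators, rewrite (8) as
$$
(\delta+f\partial_\lambda)F_p=YF_p+F_pa_p, \tag{10}
$$
up to scalars at infinity. The commutator of two such operators has the same form, with
$$
f=f_1f_2'-f_2f_1',\qquad a=[a_1,a_2]+f_1a_2'-f_2a_1'. \tag{11}
$$
By the uniqueness of $Y$, it is the flow $\delta_{12}$ of (11), apart from its action on $\ell$.

Put $\langle u,v\rangle=\sum_p\mathrm{Res}_p\mathrm{tr}(u_p'v_p)$. Then $\delta_1h_2=\langle X_1,G_2\rangle$ and $\langle X_1,X_2\rangle=\langle Y_1,Y_2\rangle=0$. Integration by parts gives
$$
\delta_1h_2-\delta_2h_1=\langle G_1,G_2\rangle=h_{12}+\langle a_1,a_2\rangle .
$$
We conclude that
$$
[\delta_1,\delta_2]=\delta_{12}+\langle a_1,a_2\rangle\,\partial/\partial\ell . \tag{12}
$$

Now take $S=\{0\}$, $f=0$ and $a_0\in\lambda^{-1}\mathfrak g[\lambda^{-1}]$. Restore the scalar factor of $F_0$, which cancels in (8), so that its columns solve (6). Since $\partial_x(F_0(\mu)^{-1}\mathbf y)=(\lambda-\mu)F_0(\mu)^{-1}e_R\psi$, we find
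$$
\delta\psi=-\mathrm{Res}_{\mu=0}\;\big(e_1^TF_0(\mu)\big)\,a_0(\mu)\,D^{-1}\big(F_0(\mu)^{-1}e_R\big)\,\psi .
$$
These are the negative squared-eigenfunction flows of [1]. In the same way $a_\infty\in\lambda\,gl(M)[\lambda]$, taken modulo scalars, gives the positive ones.

For $a_p=0$, (10) is an Orlov–Schulman flow [18] with a correction of the kind introduced in [1]. The central term in (12) vanishes both on the loop algebra of [1] and on this Virasoro algebra.

## 4. Cohomology of Finitely Many Isospectral Flows

Let $\mathcal N$ be a space with commuting operators $\nabla_k$, $k\in I_N$. Denote by $H_N^i(\mathcal N)$ the cohomology of $\mathcal N$-valued forms in the $dt_k$, with differential $\sum dt_k\nabla_k$. Adding one operator replaces this complex by a mapping cone, which gives three elementary rules:

- All cohomology vanishes if one operator is invertible.
- Vanishing in degrees $\le m$ passes from a subfamily of operators to the whole family.
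- Such vanishing is unaffected by adding or removing zero operators.

In this section $\mathcal N$ is a graded $\mathfrak L$-module with degrees bounded below, and $\nabla_k$ is the action of $-\Lambda_k$. Thus $H_N^i$ is the cohomology of the abelian subalgebra $\mathfrak a$ spanned by the $\Lambda_k$, $k\in I_N$. The symbol $\mathrm{Hom}$, and Lie algebra cochains, always refer to finite sums of homogeneous maps. Put
$$
\kappa=\min(R,2),\qquad N_m=1+2m\kappa .
$$
The bound in the Theorem is $N\ge N_2$.

**Lemma 1.** *(i) $H_N^\bullet(\mathrm{Hom}(\mathfrak m,\mathcal N))=0$.*

*(ii) If $H_{N'}^i(\mathcal N)=0$ for $i\le m$, and $N\ge N'+p\kappa$, then $H_N^i(\mathrm{Hom}(\mathfrak L^{\otimes p},\mathcal N))=0$ for $i\le m$.*

*Proof.* (i) The first operator is $\phi\mapsto\nabla_1\phi+\phi\circ\mathrm{ad}\,\Lambda$. It is inverted by a geometric series in $(\mathrm{ad}\,\Lambda)^{-1}$. The series terminates on each argument, because $\mathcal N$ is bounded below.

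(ii) As an $\mathfrak a$-module, $\mathfrak L$ is a direct summand of its extension to $\mathbb C[z^{\pm1}]$, and this extension splits into eigenlines by (4). So we may replace $\mathfrak L^{\otimes p}$ by the ring $\Pi$ of Laurent polynomials in $p$ variables of degree one. On $\Pi$, the element $\Lambda_k$ acts as multiplication by
$$
\mu_k=\pm\zeta_1^k\pm\dots\pm\zeta_u^k,\qquad u\le p\kappa,
$$
where the $\zeta_i$ are units of degree one. If $M=0$, restore the omitted zero flows.

Write $\prod_i(1-s/\zeta_i)=\sum_j\sigma_js^j$. Then $\sigma_0=1$ and $\sum_j\sigma_j\mu_{k+j}=0$. The operators on $\mathrm{Hom}(\Pi,\mathcal N)$ are $D_k=\nabla_k+\mu_k$, and they are $\Pi$-linear. For $k\le N'$, replace $D_k$ by
$$
\sum_j\sigma_jD_{k+j}=\nabla_k+\sigma_1\nabla_{k+1}+\dots+\sigma_u\nabla_{k+u}. \tag{13}
$$
This triangular change gives an isomorphic complex. It is therefore enough to prove vanishing for the $N'$ operators (13) alone.

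Fix the total degree, with $\deg dt_k=-k$. Assign the level $e-k_1-\dots-k_i$ to a term $\phi\,dt_{k_1}\wedge\dots\wedge dt_{k_i}$ in which $\phi$ takes values of degree $e$. The complex is the direct product of its levels, and these are bounded below.

The first term of (13) preserves the level, and the others raise it. The level-preserving differential is exact in degrees $\le m$ by hypothesis. A closed form of degree $\le m$ can therefore be integrated level by level. ∎

**Lemma 2.** *If $H^i(\mathfrak L,\mathcal N)=0$ for $i<m$, and $N\ge N_m$, then the restriction $H^m(\mathfrak L,\mathcal N)\to H_N^m(\mathcal N)$ is onto.*

*Proof.* We use induction on $m$. Thus $H^i_{N_j}(\mathcal N)=0$ for $i\le j<m$. The Hochschild–Serre spectral sequence [19] of $\mathfrak a\subset\mathfrak L$ has
$$
E_1^{p,j}=H_N^j\big(\mathrm{Hom}(\textstyle\bigwedge^p(\mathfrak L/\mathfrak a),\mathcal N)\big).
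$$
We must show that all differentials leaving $E^{0,m}$ vanish.

The $\mathfrak a$-module $\bigwedge^p(\mathfrak L/\mathfrak a)$ is a direct summand of $\mathfrak L^{\otimes p}$. If $p\ge2$ and $p+j=m+1$, then $N_j+p\kappa\le N_m$, so $E_1^{p,j}=0$ by Lemma 1. Only $d_1$ remains. It is induced by the map $v\mapsto(x\mapsto xv)$ from $\mathcal N$ to $\mathrm{Hom}(\mathfrak L,\mathcal N)$. Its $\mathfrak m$-component is zero in cohomology by Lemma 1(i).

For the $\mathfrak z$-component, put $P=\mathfrak m\otimes\mathfrak m$ and $\beta(x\otimes y)=[x,y]_{\mathfrak z}$. Then
$$
\beta(x\otimes y)v=xyv-yxv-[x,y]_{\mathfrak m}v .
$$
Each term on the right defines a map $\mathcal N\to\mathrm{Hom}(P,\mathcal N)$ which factors through the acyclic module $\mathrm{Hom}(\mathfrak m,\mathcal N)$. So it suffices to show that $\beta$ induces an injection
$$
H_N^m(\mathrm{Hom}(\mathfrak z,\mathcal N))\to H_N^m(\mathrm{Hom}(P,\mathcal N)).
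$$

The map $\beta$ factors through $\bar P=\mathfrak m\otimes_{\mathbb C[\lambda^{\pm1}]}\mathfrak m$. It is onto, since the commutators of the $E_{ab}$ with $z_a\ne z_b$ span the centralizer of $Z$ in $sl(r)$. By (4), $\bar P$ is the direct sum of its $\mathfrak a$-invariants and $\mathfrak a\bar P$. Hence $\bar P\to\mathfrak z$ splits over $\mathfrak a$.

Finally, $\bar P$ is the cokernel of the injective map $\lambda\otimes1-1\otimes\lambda$ on $P$. By Lemma 1(ii), $H_N^{m-1}(\mathrm{Hom}(P,\mathcal N))=0$, because $N\ge N_{m-1}+2\kappa$. The long exact sequence shows that $H_N^m(\mathrm{Hom}(\bar P,\mathcal N))$ injects into $H_N^m(\mathrm{Hom}(P,\mathcal N))$. ∎

## 5. The Homological Equation

From now on $N\ge N_2$. We use two classical results.

- $H^2(\mathfrak L,\mathbb C)$ is one-dimensional [20].
- As $\mathfrak g$-modules, the homology groups of $\lambda\mathfrak g[\lambda]$ satisfy $H_0=\mathbb C$ and $H_1=\mathfrak g$, while $H_2$ contains neither the trivial nor the adjoint module [21].

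Let $\mathfrak g_0$ be the adjoint module evaluated at $\lambda=0$. The second result, the Hochschild–Serre sequence of the ideal $\lambda\mathfrak g[\lambda]$, and Whitehead's lemmas give
$$
H^1(\mathfrak g[\lambda],\mathbb C)=H^2(\mathfrak g[\lambda],\mathbb C)=H^0(\mathfrak g[\lambda],\mathfrak g_0)=H^2(\mathfrak g[\lambda],\mathfrak g_0)=0. \tag{14}
$$
They also show that $H^1(\mathfrak g[\lambda],\mathfrak g_0)$ is spanned by the nonzero class of $x\mapsto x'(0)$.

Let $E$ be a graded $\mathfrak g[\lambda]$-module, bounded below and with finite-dimensional components. Then $\mathfrak L$ acts on $\mathcal B_0\otimes E$ by $a\mapsto\rho(a)+(UaU^{-1})_+$, and $-\Lambda_k$ acts as $\nabla_k$. The ring $\mathcal B_0$ is the graded dual of the enveloping algebra of $\lambda^{-1}\mathfrak g[\lambda^{-1}]$. Evaluation at $U=1$ therefore identifies $\mathcal B_0\otimes E$ with the graded module coinduced from $E$. Shapiro's lemma gives
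$$
H^i(\mathfrak L,\mathcal B_0\otimes E)=H^i(\mathfrak g[\lambda],E). \tag{15}
$$

**Closed one-forms.** We first show that
$$
H_N^1(\mathcal B)=0. \tag{16}
$$
By (14), (15) and the perfectness of $\mathfrak L$, we have $H^0(\mathfrak L,\mathcal B_0/\mathbb C)=0$, and $H^1(\mathfrak L,\mathcal B_0/\mathbb C)$ embeds in $H^2(\mathfrak L,\mathbb C)$. By Lemma 2, $\dim H_N^1(\mathcal B_0)\le|I_N|+1$.

Consider the functionals $\chi_0(F)=F(1)$ and $\chi_j(F)=(\rho(\Lambda_{-j})F)(1)$, $j\in I_N$, on $\mathcal B_0$. They annihilate the image of every $\partial_k$. We have $\chi_0(\omega)=0$ and $\chi_j(1)=0$. By (7), $\chi_j(\omega)=\gamma_j\,dt_j$, where $\gamma_j=-j$ if $R\nmid j$ and $\gamma_j=-jM/r$ otherwise. All $\gamma_j$ with $j\in I_N$ are nonzero.

It follows that the $dt_k$ and $\omega$ form a basis of $H_N^1(\mathcal B_0)$. Their pairwise products are independent in $H_N^2(\mathcal B_0)$. Indeed, let $\alpha_1,\alpha_2$ be constant forms with $\alpha_1\wedge\omega+\alpha_2$ exact. Applying $\chi_0$ gives $\alpha_2=0$. Applying $\chi_j$ gives $\alpha_1\wedge dt_j=0$ for all $j$, so $\alpha_1=0$.

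Now take a closed one-form over $\mathcal B$, of degree $m$ in the variables $(s_i)=(t_k,\ell)$. Its top coefficients are closed over $\mathcal B_0$. After subtracting an exact form, its top part is $\sum p_i(s)\,ds_i$, where the $p_i$ have constant coefficients. Closedness in degree $m-1$, together with the independence just proved, gives $\partial p_i/\partial s_j=\partial p_j/\partial s_i$. So the top part is exact, and induction on $m$ proves (16).

**Matrix two-forms.** Next we show that
$$
H_N^2(\mathcal B\otimes\mathfrak g[\lambda])=0. \tag{17}
$$
Let $\mathfrak d=\mathfrak g[\lambda]\oplus\mathbb C[\lambda]\partial_\lambda$, with the action $x\cdot(y+f\partial_\lambda)=[x,y]-fx'$. Each quotient $\lambda^j\mathfrak d/\lambda^{j+1}\mathfrak d$ is the nonsplit extension of $\mathbb C$ by $\mathfrak g_0$. By (14) and the description of $H^1$, it has no cohomology in degrees $\le2$.

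A homogeneous cocycle with values in $\mathfrak d$ can then be integrated successively in powers of $\lambda$. The process is finite on each argument. Thus $H^i(\mathfrak g[\lambda],\mathfrak d)=0$ for $i\le2$.

By (15) and Lemma 2, $H_N^i(\mathcal B_0\otimes\mathfrak d)=0$ for $i\le2$. Filtering by degree in $(t_k,\ell)$ gives the same for $\mathcal B\otimes\mathfrak d$. Finally, $\mathfrak d/\mathfrak g[\lambda]$ is the trivial module $\mathbb C[\lambda]$. Hence $H_N^1(\mathcal B)[\lambda]$ maps onto $H_N^2(\mathcal B\otimes\mathfrak g[\lambda])$, and (16) implies (17).

**Vector fields.** Let $T$ be the space of all derivations $\mathcal A\to\mathcal B$, with $\partial_k$ acting by commutator. Put $\mathfrak L_{\mathcal B}=\mathfrak g\otimes\mathcal B((\lambda^{-1}))$. Denote by $\mathfrak z_{\mathcal B}$, $\mathfrak m_{\mathcal B}$ and $\mathfrak z_{-,\mathcal B}$ the corresponding completed subspaces.

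An element $X\in\mathfrak L_{\mathcal B}$ defines the derivation $U\mapsto X_-U$, which we restrict to $\mathcal A$. This derivation is $\rho(U^{-1}XU)$, so the map intertwines $\nabla_k$ with $[\partial_k,\cdot\,]$. The description of the fibres in Section 2, applied over $\mathcal B[\eta]/(\eta^2)$, gives an exact sequence
$$
0\to(\mathcal B\otimes\mathfrak g[\lambda])\oplus U\mathfrak z_{-,\mathcal B}U^{-1}\to\mathfrak L_{\mathcal B}\to T\to0. \tag{18}
$$

Conjugation by $U$ turns $\nabla_k$ into $\partial_k-\mathrm{ad}\,\Lambda_k$. On $\mathfrak m_{\mathcal B}$ the first of these operators is invertible. On $\mathfrak z_{\mathcal B}$ they act coefficientwise. This has two consequences:

- $H_N^1(\mathfrak L_{\mathcal B})=0$, by (16).
- $H_N^2(U\mathfrak z_{-,\mathcal B}U^{-1})$ injects into $H_N^2(\mathfrak L_{\mathcal B})$, since it comes from a direct summand.

Together with (17), the long exact sequence of (18) yields
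$$
H_N^1(T)=0. \tag{19}
$$

## 6. Symmetries of the Perturbed Hierarchies

We now prove the Theorem. Suppose that $Q$ solves (2) modulo $\epsilon^m$, with $1\le m<n$. For $m=1$ take $Q=q$. Write
$$
\partial_kQ-K_k^\epsilon(Q)=\epsilon^mc_k+O(\epsilon^{m+1}),\qquad c_1=0 .
$$
Apply $\partial_j$ and antisymmetrize in $j,k$. Since the flows (2) commute modulo $\epsilon^{m+1}$, we obtain
$$
(\partial_j-K_{j*})c_k=(\partial_k-K_{k*})c_j, \tag{20}
$$
where $K_{k*}$ is the linearization of $K_k$.

Let $\hat c_k\in T$ be the derivation which commutes with $\partial_x$ and sends $q$ to $c_k$. Equation (20) says that $\sum\hat c_k\,dt_k$ is closed. By (19), $\hat c_k=[\partial_k,G]$ for some $G\in T$. As $\hat c_1=0$, the derivation $G$ commutes with $\partial_x$. Hence
$$
c_k=(\partial_k-K_{k*})\,G(q),
$$
and $Q-\epsilon^mG(q)$ solves (2) modulo $\epsilon^{m+1}$. This constructs $Q$ by induction.

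Conversely, if $Q$ exists, the commutators of the flows (2) vanish after the substitution $q\mapsto Q$. This substitution is injective, because it is injective modulo $\epsilon$. This proves (a).

For (b), recall that $\mathcal O$ is generated over $\mathcal A$ by nonlocal variables: the coordinates on $Z_-$, the times, $\ell$, and the coefficients of the $F_c$. Since $Q\equiv q$ modulo $\epsilon$, we can solve for the jets of $q$ in terms of the jets of $Q$ and these same variables. Only finitely many of them occur at each order. Thus $\mathcal O[[\epsilon]]/(\epsilon^n)$ is also a ring of nonlocal variables for the perturbed system.

The derivations (8)–(9) act on this ring, commute with every $\partial_k$, and obey (12). In particular each $\delta Q$ solves the linearization of (2), and it reduces to $\delta q$ at $\epsilon=0$. This proves (b). The matrices $b_k$, rewritten in the new variables, also give (2) a flat connection polynomial in $\lambda$. ∎

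Two examples show the role of the nonlocal variables.

**Nonlocal terms are necessary.** For $R=M=1$, the fields $\varphi=e^{\epsilon\omega_1}\Phi$ and $\bar\varphi=e^{-\epsilon\omega_1}\Psi$ satisfy a hierarchy of the form (2). It contains the Kundu–Eckhaus equation [22]
$$
\varphi_{t_2}=\varphi_{xx}+2\varphi^2\bar\varphi-2\epsilon(\varphi\bar\varphi)_x\varphi-\epsilon^2\varphi^3\bar\varphi^2 .
$$
Give the factors of a cubic term $\varphi\varphi\bar\varphi$ the wave numbers $k_1,k_2,k_3$, and restrict its symmetrized symbol to $k_3=-k_2$. At first order in $\epsilon$, a local change of fields alters this symbol only by a function of $k_2$. The perturbation has symbol $k_2-k_1$, so no local transformation removes it.

**The center can act on the fields.** Let $M\ge N+2$, and label $N+2$ of the eigenfunctions by $0,1,\dots,N,*$. Put
$$
g=1+\epsilon\sum_{j=1}^N(\omega_jE_{0j}+t_jE_{j*})+\epsilon^2\Big(\sum_{j=1}^Nt_j\omega_j-\ell\Big)E_{0*}.
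$$
Then $dg\,g^{-1}=\epsilon\sum_j(d\omega_jE_{0j}+dt_jE_{j*})$. By (7), the coefficients of this form are invariant under $Z_-$ and $GL(M)$. They are therefore $GL(M)$-invariant elements of $\mathcal A$.

The equations (1) are $GL(M)$-covariant, so the fields $(v_i,\ g\Phi,\ (g^T)^{-1}\Psi)$ satisfy a local autonomous system (2). The central element $\partial/\partial\ell$ acts trivially on $q$, but it sends $(g\Phi)_0$ to $-\epsilon^2\Phi_*$. In a perturbed hierarchy the central extension (12) can thus be seen on the fields themselves.

## Outlook

The Theorem is formal in $\epsilon$ and makes no claim about convergence. We also do not claim that the numbers five and nine are optimal. Two further problems are to determine which of the transported flows are local, and to list the transformations $Q$ that lead to local systems (2).
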